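\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\SS{\mathbb{S}}
\def\HH{\mathbb{H}}
\def\K{\mathcal{K}}
\def\B{\mathcal{B}}
\def\F{\mathcal{F}}
\def\p{\partial}
\def\n{\nabla}
\def\ep{\varepsilon}
\def\ol{\overline}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Arbitrary contact angles]{The capillary $L_p$-Minkowski problem\\ for arbitrary contact angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mei, Wang and Weng solved the capillary $L_p$-Minkowski problem for acute contact angles and left the obtuse case open. We show that no restriction on the angle is needed once the contact line is allowed to have corners. For $p>n+1$, every positive smooth datum on the sphere and every contact angle in $(0,\pi)$, which may also depend on the direction, there is exactly one solution. It is smooth and positively curved throughout the open half-space, and smooth up to the boundary outside a closed null subset of the contact line. We also solve the eigenvalue problem for $p=n+1$ and, under a condition on the vertical distribution of the datum, the even obtuse problem for $1\le p<n+1$. Corners do occur at every obtuse angle.
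\end{abstract}

\maketitle

\section{Introduction}

A closed convex hypersurface is determined up to translation by its Gauss curvature $\kappa$, given as a function of the normal. Constructing it from this function is the Minkowski problem, whose regularity theory is due to Nirenberg, Pogorelov, Cheng--Yau and Caffarelli; see \cite{Fig,Sch}. Lutwak \cite{Lut} proposed to prescribe $h^{1-p}/\kappa$ instead, where $h$ is the support function. For $p\ge n+1$, smooth solutions of this $L_p$-Minkowski problem in $\RR^{n+1}$ were found by Guan--Lin \cite{GL} and Chou--Wang \cite{CW}.

Mei--Wang--Weng \cite{MWW1,MWW2} posed the same questions for convex hypersurfaces that meet a hyperplane at a constant angle $\theta$. The support function then lives on a spherical cap $\Omega$ of radius $\theta$, with outer conormal $\mu$, and satisfies
\begin{equation}\label{robin}
\det(\n^2h+h\sigma)=fh^{p-1}\ \text{ in }\Omega,\qquad \n_\mu h=\cot\theta\,h\ \text{ on }\p\Omega .
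\end{equation}
For acute $\theta$ they solved \eqref{robin} when $p=1$ \cite{MWW1}, when $p\ge n+1$, and for even data when $1<p<n+1$ \cite{MWW2}. Flow proofs and dual versions followed \cite{Gao,HHI,MW}, and Collins--Firester \cite{CF} treated related free boundary problems. Ding--Gao--Li--Liu \cite{DGLL} extended the results to anisotropic contact conditions, under a convexity assumption that replaces acuteness. To our knowledge, all published existence theorems for smooth solutions need such an assumption. Its removal is stated as an open problem in \cite{MWW2} and again in \cite{DGLL}.

The obstacle is familiar from oblique problems for the Monge--Amp\`ere equation. The $C^2$ estimate of Lions--Trudinger--Urbas \cite{LTU} uses convexity at the boundary, and Urbas \cite{Urb} showed that it can fail for nonlinear oblique conditions without structural hypotheses. In this paper we solve the capillary problem without a global $C^2$ estimate.

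\subsection{Setup and the problem}
Let $n\ge2$, $\HH=\{x\in\RR^{n+1}:x_{n+1}\ge0\}$, $E=E_{n+1}$ and $e=-E$. Let $\K$ be the set of convex bodies $K\subset\HH$ with interior points whose \emph{base} $D=K\cap\p\HH$ is a neighbourhood of the origin in $\p\HH=\RR^n$. The \emph{free surface} of $K$ is $\Sigma=\p K\setminus\p\HH$, and its \emph{contact line} $\Gamma$ is the boundary of $D$ in $\RR^n$. A point of $\Gamma$ is a \emph{corner} if $D$ has more than one unit normal there. All normals are outer normals.

We allow the angle to be any smooth function $\theta:\SS^{n-1}\to(0,\pi)$ of the normal of the contact line. Put
\[
\nu(\omega,\psi)=(\sin\psi\,\omega,\cos\psi),\qquad
\Omega=\{\nu(\omega,\psi):\omega\in\SS^{n-1},\ 0\le\psi<\theta(\omega)\}.
\]
If $x\in\Gamma$ is not a corner and $\omega$ is the normal of $D$ at $x$, the unit normals of $K$ at $x$ form an arc $\{\nu(\omega,\psi):\vartheta\le\psi\le\pi\}$. We call $\vartheta$ the \emph{contact angle} at $x$.

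\begin{defn}\label{def}
A body $K\in\K$ is \emph{$\theta$-capillary} if
\begin{enumerate}
\item[(C1)] at every point of $\Gamma$, some normal of $K$ lies on $\p\Omega$;
\item[(C2)] almost every $\nu\in\Omega$ is a normal of $K$ at a point of $\Sigma$.
\end{enumerate}
\end{defn}

For a smooth, positively curved hypersurface with boundary, this is the usual capillary condition. We prescribe the datum on the whole sphere; a datum given only on $\ol\Omega$ may be extended arbitrarily.

\medskip
\noindent\textbf{Capillary $L_p$-Minkowski problem.} \emph{Given a positive function $f$ on $\SS^n$, find a $\theta$-capillary body whose free surface is $C^2$, has positive Gauss curvature $\kappa$, and satisfies}
\begin{equation}\label{eq}
\frac1\kappa=f(\nu)\,h(\nu)^{p-1}\qquad\text{\emph{at every point of} }\Sigma .
\end{equation}
We call such a body a \emph{solution with datum $f$}.

\subsection{Main results}
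We say that $f$ is \emph{even} if $f(-\nu',\nu_{n+1})=f(\nu',\nu_{n+1})$, and use the word in the same sense for bodies. We write $\nu^*=(\nu',-\nu_{n+1})$.

\begin{thm}\label{thm1}
Let $\theta:\SS^{n-1}\to(0,\pi)$ and $f:\SS^n\to(0,\infty)$ be smooth.
\begin{enumerate}
\item If $p>n+1$, there is exactly one solution with datum $f$.
\item If $p=n+1$, there is exactly one $\gamma>0$ for which a solution with datum $\gamma f$ exists. This solution is unique up to dilation.
\item Let $1\le p<n+1$, let $\theta(-\omega)=\theta(\omega)\ge\pi/2$, and let $f$ be even. Suppose that
\[
\int_{\SS^n}f\nu_{n+1}\,d\sigma>0\ \text{ if }p=1,\qquad
f(\nu)\ge f(\nu^*)\text{ for }\nu_{n+1}>0\ \text{ if }p>1 .
\]
Then there is an even solution with datum $f$.
\end{enumerate}
\end{thm}

Every solution is classical away from a closed null subset of its contact line.

\begin{thm}\label{thm2}
Let $\theta$ and $f$ be as in Theorem \ref{thm1}, let $p\in\RR$, and let $K$ be a solution with datum $f$.
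\begin{enumerate}
\item The free surface is $C^\infty$, and its Gauss map is a diffeomorphism onto an open set $G\subset\SS^n$. The $L_p$-surface area measure $h^{1-p}dS_K$ equals $f\,d\sigma$ on $\Omega$. If $\theta\ge\pi/2$ is constant, then $G\supset\Omega$.
\item At every point of $\Gamma$ that is not a corner, the contact angle is $\theta(\omega)$.
\item Suppose that $x\in\Gamma$ lies on the boundary of an $n$-ball contained in $D$. Then near $x$ the set $\ol\Sigma$ is a $C^\infty$ hypersurface with boundary and has positive Gauss curvature. Hence this is true outside a closed subset of $\Gamma$ of $\mathcal H^{n-1}$-measure zero.
\end{enumerate}
\end{thm}

For constant acute $\theta$ and $p\ge n+1$, uniqueness shows that our solutions are those of \cite{MWW2}. The anisotropic condition of \cite{DGLL} prescribes the value of $\p_{n+1}F(\nu)$, where $F$ is the support function of a smooth, positively curved Wulff shape. This derivative is strictly monotone along meridians, so the condition defines a smooth function $\theta(\omega)$. Parts (1) and (2) of Theorem \ref{thm1} therefore apply to it without the convexity assumption.

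For obtuse angles, one can neither exclude corners nor confine the Gauss image to the cap.

\begin{thm}\label{thm3}
Let $\theta\in(\pi/2,\pi)$ be constant, let $p\ge1$, and set
\[
\mu_0=2n\,\delta_E+\sum_{i=1}^n\big(\delta_{\nu(E_i,\theta)}+\delta_{\nu(-E_i,\theta)}\big).
\]
If $f\mathbf 1_\Omega\,d\sigma$ is sufficiently close to $\mu_0$ in the weak topology, then every solution with datum $\gamma f$, $\gamma>0$, has a corner and satisfies $G\not\subset\ol\Omega$.
\end{thm}

A smooth positive convex solution of \eqref{robin} is the support function of a smooth capillary body \cite[Proposition 2.6]{MWWX}, so \eqref{robin} has no such solution for these data. They include data covered by Theorem \ref{thm1} for $p=1$ and for every $p\ge n+1$.

The hypothesis for $p=1$ is sharp in the following sense. If $\theta\ge\pi/2$, formula \eqref{flux} below shows that every solution satisfies $\int_\Omega f\nu_{n+1}\,d\sigma>0$. Conversely, an even datum on $\ol\Omega$ with this property has an extension to which Theorem \ref{thm1}(3) applies. We do not prove uniqueness for $p<n+1$, and we do not treat existence for $p<1$.

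\subsection{Outline of the proof}
Since $G$ is unknown, we work with the body and its gauge function instead of \eqref{robin}. Condition (C1) is preserved under intersections, precisely because corners are allowed. We can therefore construct the solution as the intersection of all subsolutions. Condition (C2) is the matching supersolution property. The two conditions yield a Hopf-type comparison principle that is valid at corners and needs no uniform ellipticity (Lemma \ref{comp}). Interior smoothness then comes from Caffarelli's theory, because the equation holds for every normal of $\Sigma$.

For boundary regularity we reflect a local graph of $\Sigma$ across $\p\HH$. This creates a kink. At a point with an interior ball, a volume estimate shows that the kink disappears after affine normalization, however eccentric the sections are (Proposition \ref{bdry}).

Several tools are borrowed. Perron's method and boundary conditions in the viscosity sense are standard \cite{Bar,CIL}; for related uses with Hessian-type equations see \cite{JT,Wang}. The iteration in Lemma \ref{flat} follows Caffarelli \cite{Ca2}, and Jian--Tu \cite{JTu1,JTu2} developed such arguments for linear Neumann and oblique conditions. The passage to $p=n+1$ follows \cite{CW,GL}, and the isoperimetric upper bound is in the spirit of \cite{MWW2}.

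\subsection*{Organization of the paper}
Section \ref{s2} collects the basic properties of $\theta$-capillary bodies. Section \ref{s3} contains the comparison principle, the $C^0$ estimate and the boundary estimate. The theorems are proved in Section \ref{s4}.

\section{Capillary convex bodies with corners}\label{s2}

From now on $f$ is positive and Lipschitz, and it is smooth only where we say so. We write $B_r^+$ for the closed upper half-ball about the origin.

Let $\p u$ be the subdifferential and $Mu$ the Monge--Amp\`ere measure of a convex function $u$ on a convex open set $U\subset\RR^n$. We use the following facts; see \cite{Fig,Gut}.
\begin{enumerate}
\item[(M1)] The measure $Mu$ depends weakly continuously on $u$, and its absolutely continuous part is $\det D^2u\,dy$. One has $M(u+v)\ge Mu+Mv$ and the comparison principle. On a ball, the Dirichlet problem is uniquely solvable for finite measures and continuous boundary values.
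\item[(M2)] If $u=0$ on $\p U$, then $|\min u|^n\le C(\diam U)^nMu(U)$. If $0\le u\le t$ and $Mu\ge\lambda\,dy$, then $|U|\le C(n,\lambda)t^{n/2}$.
\item[(M3)] (Caffarelli \cite{Ca1}.) If $\lambda\,dy\le Mu\le\Lambda\,dy$ with $\lambda>0$, the set where $u$ equals a supporting affine function either is a point or has no extreme point in $U$.
\item[(M4)] (Caffarelli \cite{Ca2,Ca3}.) If moreover $u$ is strictly convex, then $u\in C^{1,\alpha}_{\rm loc}$ for some $\alpha>0$. If the density is in $C^{k,\alpha}$, $0<\alpha<1$, then $u\in C^{k+2,\alpha}_{\rm loc}$. The interior estimates are uniform when $u$ is sufficiently close in $C^0$ to a fixed uniformly convex quadratic.
\end{enumerate}
We recall from \cite{Sch} that the surface area measure $S_K$ depends weakly continuously on $K$. Up to a smooth positive factor, it is the Monge--Amp\`ere measure of the restriction of $h$ to any tangent plane of $\SS^n$.

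Extend $m=-\cot\theta$ to a positively $1$-homogeneous function on $\RR^n$, and set
\[
\B(q)=q_{n+1}+m(q'),\qquad\text{so that}\qquad\Omega=\SS^n\cap\{\B>0\}.
\]
The vector $e$ is a normal at every point of $\Gamma$, and normal cones are convex. So (C1) is equivalent to the existence, at each point of $\Gamma$, of a normal with $\B\ge0$. Let $N\subset\SS^n$ be the compact set of all unit normals of $K$ at points of $\Gamma$. Almost every direction has a unique support point, so (C2) is equivalent to $\sigma(N\cap\Omega)=0$.

The \emph{gauge} of $K\in\K$ is $g(X)=\min\{t\ge0:X\in tK\}$ for $X\in\HH$. Its subgradients at $x\in\ol\Sigma$ are the vectors $\nu/h(\nu)$, where $\nu\ne e$ is a unit normal at $x$.

\begin{lem}\label{lip}
Let $K\supset B_r^+$ satisfy {\rm(C1)}. Then $g$ is $C/r$-Lipschitz, and $h(\nu)\ge r/C$ for every unit normal $\nu$ at a point of $\Sigma$. Here $C=C(\theta)$. The class of such bodies is closed under Hausdorff convergence.
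\end{lem}

\begin{proof}
The gauge is sublinear and $g(X)\le|X|/r$. This bounds its horizontal derivatives, and bounds its vertical derivative from above. At $(X',0)\ne0$, condition (C1) gives a subgradient with $q_{n+1}\ge-m(q')\ge-C/r$. By convexity, the vertical derivative is at least $-C/r$ on the whole ray above this point. The bound for $h$ follows.

If $K_j\to K$ within the class, then $g_j\to g$ locally uniformly on $\HH$. Each $x\in\Gamma$ is thus the limit of the points $x/g_j(x)\in\Gamma_j$, and (C1) passes to the limit.
\end{proof}

Near a point of $\Sigma$, the body is the epigraph of a convex function $v$. In such an \emph{interior chart}, \eqref{eq} reads
\begin{equation}\label{loc}
\det D^2v=\F(y,v,Dv),\qquad \F=\frac{(1+|Dv|^2)^{(n+2)/2}}{f(\nu)\<X,\nu\>^{p-1}},
\end{equation}
where $X$ and $\nu$ are the position and the normal of the graph. The function $\F$ is positive and locally Lipschitz where $\<X,\nu\>>0$.

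At $x\in\Gamma$ we use a \emph{boundary chart}. We take $-x/|x|$ as the graph direction, and coordinates $y=(y',y_n)$ on $x^\perp$ with $y_n=X_{n+1}$. Since $K$ contains a half-ball about the origin, $v$ is finite on some $B_r^+\subset\RR^n$. Subgradients are taken relative to $\{y_n\ge0\}$. For the normal $(q,-1)$ we have $\B=q_n-\beta(q')$, where $\beta$ is smooth with bounded second derivatives. Conditions (C1) and (C2) give:
\begin{enumerate}
\item[(L1)] at each point of $\{y_n=0\}$, $v$ has a subgradient with $q_n\ge\beta(q')$;
\item[(L2)] the subgradients at points of $\{y_n=0\}$ with $q_n>\beta(q')$ form a null set.
\end{enumerate}
As in Lemma \ref{lip}, (L1) implies that $v$ is Lipschitz near $0$.

\begin{lem}\label{int}
Let $K\in\K$ satisfy $Mv=\F(y,v,Dv)\,dy$ in all interior charts. Then $\Sigma$ is locally $C^{2,\alpha}$, it is smooth if $f$ is, and \eqref{eq} holds. The Gauss map is a diffeomorphism of $\Sigma$ onto $G=\SS^n\setminus N$, and
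\begin{equation}\label{flux}
dS_K=fh^{p-1}\mathbf 1_G\,d\sigma+|D|\,\delta_e,\qquad |D|=\int_Gfh^{p-1}\nu_{n+1}\,d\sigma .
\end{equation}
\end{lem}

\begin{proof}
The density of $Mv$ lies locally between positive constants. Let a supporting hyperplane touch $K$ at a point of $\Sigma$. Its intersection with $K$ is the convex hull of its extreme points, so one of them lies in $\Sigma$. By (M3) the intersection is a single point. Thus $v$ is strictly convex, and no normal of $\Sigma$ belongs to $N$. By (M4), $v\in C^{1,\alpha}$. Then the density is H\"older continuous, and (M4) can be applied repeatedly. This proves the regularity and the first identity. The second follows from $\int\nu\,dS_K=0$.
\end{proof}

\begin{lem}\label{angle}
A solution has contact angle $\theta(\omega)$ at each point of $\Gamma$ that is not a corner. If $\theta\ge\pi/2$ is constant, then $G\supset\Omega$.
\end{lem}

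\begin{proof}
By (C2) and \eqref{flux}, $S_K$ has a positive continuous density on $\Omega$. The normal cone at $x\in\Gamma$ is the set where $h=\<x,\cdot\>$, and it is not a single ray. By (M3), none of its extreme rays meets $\Omega$. If $x$ is not a corner, this says $\vartheta\ge\theta(\omega)$, while (C1) says $\vartheta\le\theta(\omega)$.

If $\theta\ge\pi/2$ is constant, the cone $\{\B\le0\}$ is convex. It then contains the normal cone, which is generated by its extreme rays. Hence $N\cap\Omega=\emptyset$.
\end{proof}

\begin{lem}\label{stab}
Let $K_j\supset B_r^+$ be solutions with data $f_j$ and exponents $p_j$. Suppose that $K_j\to K$, $p_j\to p$, and $f_j\to f$ uniformly, where $f$ is positive and Lipschitz. Then $K$ is a solution with datum $f$.
\end{lem}

\begin{proof}
Lemma \ref{lip} gives (C1). In interior charts the gradients converge boundedly almost everywhere, so (M1) allows us to apply Lemma \ref{int} to $K$. Weak convergence of $S_{K_j}$ gives $dS_K=fh^{p-1}d\sigma$ on $\Omega$. Comparison with \eqref{flux} yields (C2).
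\end{proof}

We need a pointwise form of (C2). Call a unit normal $\nu$ at $x\in\Gamma$ \emph{bad} if $\nu\in\Omega$ and, for some $c>0$,
\begin{equation}\label{bad}
\<X-x,\nu\>\le-c|X-x|^2\qquad\text{for all }X\in K\text{ near }x .
\end{equation}

\begin{lem}\label{test}
Let $K\in\K$.
\begin{enumerate}
\item If $K$ has no bad normal, then {\rm(C2)} holds.
\item Suppose that $K$ has a bad normal at $x$, and take the boundary chart at $x$. There is $q$ with $q_n>\beta(q')$ such that, for every $\Lambda$, some quadratic polynomial $P$ satisfies
\[
P(0)=v(0),\quad DP(0)=q,\quad D^2P>0,\quad \det D^2P>\Lambda,
\]
and $P<v$ on a punctured half-ball about $0$.
\item A $\theta$-capillary body whose free surface is $C^2$ and has bounded Gauss curvature has no bad normal.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Aleksandrov's theorem, for almost every $\nu$ there is $C$ such that $h(\nu+\xi)\le\<x,\nu+\xi\>+C|\xi|^2$ for small $\xi$, where $x$ is the unique support point. Taking $\xi=(X-x)/2C$ gives \eqref{bad}. Hence $N\cap\Omega$ is null.

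(2) Near $0$ we have $v\ge l+c|y|^2$, where $l$ is affine, $l(0)=v(0)$ and $l_n>\beta(D'l)$. Fix a small $\delta>0$, and take $P=l+\frac c2|y'|^2-\delta y_n+Ry_n^2$ with $R$ large.

(3) Otherwise take $P$ from (2), with $\Lambda$ an upper bound for $\det D^2v$ near $0$. Work in a half-ball on which $P<v$ away from $0$ and $P_n>\beta(D'P)$. For small $\ep$, the set $U=\{v<P+\ep\}$ stays away from the curved boundary of the half-ball. Lowering tangent planes of $P+\ep$ shows that $DP(U)\subset\p v(U)$. By (L2), almost all these slopes are attained by $v$ in $\{y_n>0\}$. Thus $|U|\det D^2P\le\Lambda|U|$, a contradiction.
\end{proof}

\section{A priori estimates}\label{s3}

\subsection{Comparison principle}

\begin{lem}\label{comp}
Let $K_1\supset K_2$ be $\theta$-capillary bodies with positively curved $C^2$ free surfaces. Suppose that $\kappa fh^{p-1}\ge1$ on $\Sigma_1$ and $\kappa fh^{p-1}\le1$ on $\Sigma_2$. If $\ol\Sigma_1\cap\ol\Sigma_2\ne\emptyset$, then $K_1=K_2$.
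\end{lem}

\begin{proof}
We identify functions on the upper hemisphere with their $1$-homogeneous extensions, and write $A[g]=\n^2g+g\sigma$. The Gauss curvature of $\{g=1\}$ is $(g/|Dg|)^{n+2}\det A[g]$. So the gauges satisfy $g_1\le g_2$ and
\[
\det{}^{1/n}A[g_1]\ge\Phi[g_1],\qquad \det{}^{1/n}A[g_2]\le\Phi[g_2],\qquad
\Phi[g]=\Big(\frac{|Dg|^{n+1+p}}{g^{n+2}f(Dg/|Dg|)}\Big)^{1/n}.
\]
If $g_1=g_2$ at an interior point, the strong maximum principle gives $g_1\equiv g_2$. Suppose therefore that equality holds somewhere on the equator and nowhere inside.

Let $z$ be the last coordinate and $a=\Lip m+1$. For $R\ge4$ consider
\[
\varphi=1+az+Rz^2\qquad\text{on the strip }Z=\{0\le z\le1/R\}\subset\SS^n .
\]
On $Z$, both $\varphi$ and $D\varphi$ are bounded independently of $R$. Moreover
\[
A[\varphi]=(1-Rz^2)\sigma+2R\,dz\otimes dz>0,\qquad \det{}^{1/n}A[\varphi]\ge\tfrac12R^{1/n}.
\]
For small $\ep>0$ set
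\[
t=\min_Z\frac{g_2}{g_1+\ep\varphi},\qquad \tilde g=t(g_1+\ep\varphi)\le g_2 .
\]
Below, $C$ is independent of $R$ and $\ep$. We have $1-C\ep\le t<1$. By Lemma \ref{lip}, $g_1$ and $|Dg_1|$ lie between positive constants, so $|\Phi[\tilde g]-\Phi[g_1]|\le C\ep$. Minkowski's determinant inequality gives
\[
\det{}^{1/n}A[\tilde g]\ge t\Phi[g_1]+\tfrac12t\ep R^{1/n}\ge\Phi[\tilde g]+\ep\big(\tfrac14R^{1/n}-C\big).
\]
Fix $R$ so that the last term is positive. Then $\tilde g$ cannot touch $g_2$ in the interior of $Z$. For small $\ep$ it cannot touch on $\{z=1/R\}$ either, because $g_1<g_2$ there. So it touches at a point $y$ of the equator.

By (C1), $g_1$ has a subgradient $q$ at $y$ with $\B(q)\ge0$. The smooth function
\[
\zeta(X)=t\big(\<q,X\>+\ep\varphi(X)\big)
\]
lies below $g_2$ on the cone over $Z$ and equals $g_2$ at $x=y/g_2(y)\in\Gamma_2$. Thus $K_2\subset\{\zeta\le1\}$ near $x$. Since $A[\zeta]>0$, the hypersurface $\{\zeta=1\}$ is positively curved at $x$. Its normal there is a positive multiple of $q+\ep(y+aE)$, and
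\[
\B\big(q+\ep(y+aE)\big)\ge\B(q)+\ep(a-\Lip m)>0 .
\]
So $K_2$ has a bad normal. But its Gauss curvature is bounded, by the hypothesis and Lemma \ref{lip}. This contradicts Lemma \ref{test}(3).
\end{proof}

\subsection{$C^0$ estimate}
In this subsection the positive constants $c,C,r$ depend only on $n$, $\theta$, $\min f$ and $\max f$.

\begin{lem}\label{upper}
Let $\chi:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\chi(s)/s^{n+1}$ nonincreasing. Let $K\in\K$ have unit volume and satisfy
\[
dS_K=\gamma f\chi(h)\mathbf 1_G\,d\sigma+|D|\,\delta_e,
\]
where $\gamma>0$ and $G$ contains almost all of $\Omega$. Then $R=\max h$, $H=h(E)$ and $\gamma\chi(R)$ all lie in $[c,C]$.
\end{lem}

\begin{proof}
For some unit vector $u\in\HH$ we have $h\ge R\<u,\cdot\>_+$, and hence $h\chi(h)\ge R\chi(R)\<u,\cdot\>_+^{n+2}$. Since $\Omega$ is a neighbourhood of $E$, the identity $n+1=\int h\,dS_K$ gives $c\le\gamma R\chi(R)\le C$. By the isoperimetric inequality and $|D|\le|\Sigma|$,
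\[
c\le|\Sigma|\le C\gamma\chi(R)\le C/R .
\]
Finally $H\le R$ and $1=|K|\le CR^nH$.
\end{proof}

\begin{lem}\label{lower}
Let $n+1\le p\le n+2$, and let $K$ be a solution of unit volume with datum $\gamma f$. Then $B_r^+\subset K\subset B_C^+$ and $c\le\gamma\le C$.
\end{lem}

\begin{proof}
Lemma \ref{upper} gives everything except the first inclusion. By (C1), $|x|\ge\min_{\ol\Omega}h$ on $\Gamma$. Since $H\ge c$ and $R\le C$, it suffices to bound this minimum from below.

If there were no such bound, a limit of solutions would be a body $K\ni0$ of unit volume in $\HH$, with $dS_K\le Ch^nd\sigma$ on $\SS^n\setminus\{e\}$, whose support function vanishes at a point of $\ol\Omega$. The pointed convex cone $\{h=0\}$ would then have an exposed ray through some unit vector $\nu_0\ne e$. Let $u\ge0$ be the restriction of $h$ to the tangent plane at $\nu_0$. In suitable coordinates centred at $\nu_0$, on a ball $\ol B_\varrho$ of any small radius,
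\[
Mu\le Cu^n\,dy,\qquad u(0)=0,\qquad\{u=0\}\subset\{y_1<0\}\cup\{0\}.
\]
Choose $\delta>0$ so that $\{u=0,\ y_1\ge-\delta\}\subset B_{\varrho/2}$. For small $\ep$, the closure of $U=\{y\in B_\varrho:u<\ep(y_1+\delta)\}$ lies in $B_\varrho\cap\{y_1<\delta\}$. By (M2),
\[
(\ep\delta)^n\le C\varrho^nMu(U)\le C\varrho^{2n}(2\ep\delta)^n ,
\]
which is false for small $\varrho$.
\end{proof}

\subsection{$C^{2,\alpha}$ estimate at the boundary}
A \emph{local solution with data $(F,\beta)$} is a Lipschitz convex function $v$ on a convex neighbourhood of $0$ in $\{y_n\ge0\}$ that satisfies (L1), (L2) and, classically,
\[
\det D^2v=F(y,Dv)\qquad\text{in }\{y_n>0\}.
\]
Here $F$ is Lipschitz on $\RR^n\times\RR^n$ and lies between positive constants, and $\beta$ has bounded second derivatives. By Lemma \ref{lip}, a boundary chart of a solution is a local solution: one extends $\F(y,v(y),q)$ from the closure of the graph of $Dv$.

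The class of local solutions is invariant under subtraction of affine functions, multiplication by positive constants, and linear maps that preserve the half-space. In particular, composition with the shear $y\mapsto(y'-y_n\xi,y_n)$ replaces $\beta(q')$ by $\beta(q')-\<\xi,q'\>$. We write $\phi(y')=v(y',0)$ and
\[
[F,\beta]=|F(0,0)-1|+\Lip F+|\beta(0)|+|D\beta(0)|+\sup|D^2\beta| .
\]

\begin{lem}\label{refl}
Let $U$ be open, convex and symmetric in $y_n$, with upper half in the domain of a local solution $v$. Let $U'=U\cap\{y_n=0\}$, and suppose that $|\beta|\le k$ on $\p\phi(U')$. Then
\[
w(y)=v(y',|y_n|)+k|y_n|
\]
is convex on $U$, and $\p w(U')\subset\p\phi(U')\times[-2k,2k]$ up to a null set.
\end{lem}

\begin{proof}
By (L1), the convex function $v+ky_n$ is nondecreasing in $y_n$, so its even extension is convex. If $q\in\p w(y',0)$, then $(q',|q_n|-k)\in\p v(y',0)$. Now apply (L2).
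\end{proof}

\begin{lem}\label{flat}
There are $\ep_1,\alpha\in(0,1)$, depending only on $n$, with the following property. If $v$ is a local solution on $B_1^+$ with $|v-\frac12|y|^2|\le\ep_1$ and $[F,\beta]\le\ep_1$, then $v\in C^{2,\alpha}(B^+_{1/4})$.
\end{lem}

\begin{proof}
All constants $C$ depend only on $n$.

\emph{Step 1. Improvement of flatness.} We will choose a small $\rho$, and then a small $\ep_0$. Suppose that for some $\ep\le\ep_0$,
\begin{equation}\label{ind}
|v-\tfrac12|y|^2|\le\ep\ \text{ on }B_1^+,\qquad [F,\beta]\le\eta:=(\rho^3\ep)^n .
\end{equation}
The subgradients of $\phi$ on $\{|y'|<7/8\}$ are bounded by $C$. So Lemma \ref{refl} applies on $B_{7/8}$ with $k=C\eta$. The resulting convex function satisfies $|w-\frac12|y|^2|\le2\ep$, and hence $|Dw|\le C$ on $B_{3/4}$. Therefore the total variation of $Mw-dy$ on $B_{3/4}$ is at most $C\eta$.

On $B_{3/4}$, let $u$ solve $Mu=dy$ with the boundary values of $w$, and let $\zeta$ solve $M\zeta=|Mw-dy|$ with zero boundary values. By (M1), $u+\zeta\le w$ and $w+\zeta\le u$. By (M2),
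\[
|v-u|\le C\eta^{1/n}=C\rho^3\ep\qquad\text{on }B^+_{3/4}.
\]
The function $u$ is even in $y_n$ by uniqueness, and $|u-\frac12|y|^2|\le2\ep$ by comparison. By (M4), the difference $u-\frac12|y|^2$ solves a homogeneous linear uniformly elliptic equation with uniformly smooth coefficients on $B_{1/4}$. Its $C^3$ norm on $B_{1/8}$ is thus at most $C\ep$. Consequently
\[
u=l_0+\tfrac12\<Qy,y\>+O(\ep|y|^3).
\]
Here $l_0$ is affine and independent of $y_n$, with $|Dl_0|\le C\ep$. The matrix $Q$ is block diagonal with respect to $(y',y_n)$, with $\det Q=1$ and $|Q-I|\le C\ep$.

Let $q_0=D'l_0$ and $Sy=(y'-y_nD\beta(q_0),y_n)$. Define
\[
l=l_0+\beta(q_0)y_n,\qquad L=F(0,Dl)^{-\frac1{2n}}SQ^{-1/2},\qquad \tilde v(y)=\rho^{-2}(v-l)(\rho Ly).
\]
These choices make the data of $\tilde v$ satisfy $\tilde F(0,0)=1$, $\tilde\beta(0)=0$ and $D\tilde\beta(0)=0$. Since $|L-I|\le C\ep$, the other two terms of $[F,\beta]$ are multiplied by at most $2\rho$. Thus $[\tilde F,\tilde\beta]\le2\rho\eta$. Also $|Dl-Dl_0|+|L-Q^{-1/2}|\le C\eta$, whence
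\[
|\tilde v-\tfrac12|y|^2|\le C\rho\ep+C\eta/\rho\le C_1\rho\ep\qquad\text{on }B_1^+ .
\]
As $n\ge2$, we can fix $\rho<1/16$ with $C_1\rho\le(2\rho)^{1/n}$. Write $(2\rho)^{1/n}=\rho^\alpha$. Then $\tilde v$ satisfies \eqref{ind} with $\rho^\alpha\ep$ in place of $\ep$.

\emph{Step 2. Iteration.} Repeat Step 1 indefinitely. The products of the matrices $L$ converge and stay within $C\ep_0$ of the identity. We obtain a quadratic polynomial $P$ with
\begin{equation}\label{pt}
|v-P|\le C\ep_0|y|^{2+\alpha},\qquad|D^2P-I|\le C\ep_0,\qquad\det D^2P=F(0,DP(0)).
\end{equation}
Let $y_0=(y_0',0)$ with $|y_0|\le1/2$. If $\ep_1$ is small enough, the function
\[
4v(y_0+y/2)-2|y_0|^2-2\<y_0,y\>
\]
satisfies \eqref{ind} with $\ep=\ep_0$. Hence the analogue of \eqref{pt} holds at $y_0$, with a polynomial $P_{y_0}$.

\emph{Step 3. Interior points.} For $0<d\le1/4$, subtract from $v$ the affine part of $P_{y_0}$ at $y_0$, and rescale quadratically so that $B_{d/2}(y_0',d)$ has unit size. The rescaled function is within $C\ep_0d^\alpha$ of the rescaled polynomial. The right side of its equation is $Cd$-Lipschitz in the position and the gradient. By (M4) it has uniform interior $C^{2,\alpha}$ bounds.

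Its difference from the polynomial therefore solves a linear uniformly elliptic equation with $C^\alpha$ coefficients, whose right side has $C^\alpha$ norm $O(d)$. By the Schauder estimates, the interior $C^{2,\alpha}$ norm of the difference is $O(d^\alpha)$. Scaling back gives
\[
|D^2v-D^2P_{y_0}|\le Cd^\alpha,\qquad[D^2v]_\alpha\le C\qquad\text{on }B_{d/4}(y_0',d).
\]
The expansions \eqref{pt} also give $|D^2P_{y_0}-D^2P_{y_1}|\le C|y_0-y_1|^\alpha$. Together these bounds prove the lemma.
\end{proof}

The next proposition derives the flatness hypothesis from a one-sided bound on the contact line.

\begin{prop}\label{bdry}
Let $K$ be a solution, and let $x\in\Gamma$ lie on the boundary of an $n$-ball contained in $D$. Then $\ol\Sigma$ is $C^{2,\alpha}$ near $x$.
\end{prop}

\begin{proof}
Take the boundary chart at $x$. The point $x$ is not a corner, so Lemma \ref{angle} applies. After subtracting an affine function and applying a shear, we have
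\[
v\ge0=v(0),\qquad\p v(0)=\{0\}\times(-\infty,0],\qquad|\beta(q')|\le C|q'|^2,\qquad\phi(y')\le C|y'|^2 .
\]
It follows that $v=o(|y|)$, and that $|q'|\le C|y'|$ for $q'\in\p\phi(y')$. By convexity and (L1), $Dv(y)\to0$ as $y\to0$.

\emph{Step 1. The size of the sections.} Within a fixed small half-cylinder, let $S_t=\{v<t\}$ and $S_t'=S_t\cap\{y_n=0\}$. Put
\[
a=\sup_{S_t'}|y'|,\qquad b=\sup_{S_t}y_n .
\]
The convex set $S'_t$ contains the ball $\{|y'|<c\sqrt t\}$. Therefore $|S_t|\ge c\,ab\,t^{(n-2)/2}$, and (M2) gives
\begin{equation}\label{ab}
ab\le Ct .
\end{equation}
Since $v=o(|y|)$, we have $b/t\to\infty$ as $t\to0$, and so $a\to0$. Since $a\ge c\sqrt t$, also $b\to0$.

Apply Lemma \ref{refl} on the cylinder $\{|y'|<2a\}$, with $k=Ca^2$. Because $w(y)\ge\phi(y')$, the section $W=\{w<t\}$ lies in $S'_t\times[-b,b]$. It is thus compactly contained in the cylinder. By John's lemma and symmetry, there is a linear map $T(y',y_n)=(T'y',b_0y_n)$, $b_0>0$, such that $W_t=T^{-1}W$ lies between two concentric balls of radii $1$ and $n$. The set $W$ contains $\{|y'|<c\sqrt t,\ y_n=0\}$. For each fixed $R$, it also contains $(0,Rt)$ when $t$ is small. Hence
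\begin{equation}\label{T}
\|T\|\to0,\qquad\|T'^{-1}\|\le Ct^{-1/2},\qquad b_0\le b,\qquad b_0/t\to\infty .
\end{equation}

\emph{Step 2. The normalized limit.} Let $w_t(y)=w(Ty)/t$. Off the plane $\{y_n=0\}$, the density of $Mw_t$ on $W_t$ is $\lambda_t(1+o(1))$, where
\[
\lambda_t=F(0,0)(\det T)^2t^{-n}\le C .
\]
The bound holds because $|W|\le2|S_t|\le Ct^{n/2}$. Up to a null set, the subgradients of $w_t$ on the plane lie in the slab $\{|q_n|\le\eta_t\}$. By \eqref{ab},
\[
\eta_t=2kb_0/t\le Ca^2b/t\le Ca\to0 .
\]

Let $y\in W_t$ and $d=1-w_t(y)$. The set $\p w_t(W_t)$ contains the interior of the dilated polar body $\Pi=d\,(W_t-y)^\circ$. This convex body contains $B_{d/2n}$, and $|\Pi|\ge c\,d^n/\dist(y,\p W_t)$. The area of a hyperplane section of $\Pi$, times the width of $\Pi$ in the normal direction, is at most $n|\Pi|$. So the slab contains at most the fraction $2n^2\eta_t/d$ of $\Pi$. If this fraction is at most $1/2$, then $|\Pi|\le C\lambda_t$. In all cases,
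\begin{equation}\label{alex}
1-w_t(y)\le4n^2\eta_t+C\big(\lambda_t\dist(y,\p W_t)\big)^{1/n}.
\end{equation}

Taking $y=0$ shows that $\lambda_t$ and $\dist(0,\p W_t)$ are bounded below. Along a subsequence, $\lambda_t\to\lambda_0>0$, $W_t\to W_0$, and $w_t\to w_0$ locally uniformly. On compact subsets of $W_0$, the plane carries mass $O(\eta_t)$. Thus $Mw_0=\lambda_0\,dy$, and $w_0=1$ on $\p W_0$ by \eqref{alex}. By (M3) and (M4), $w_0$ is smooth with positive definite Hessian. It is even in $y_n$ and has its minimum, zero, at the origin.

\emph{Step 3. Flatness.} The matrix $L=D^2w_0(0)^{-1/2}$ is block diagonal. Fix $\varrho$ so that $\varrho^{-2}w_0(\varrho Ly)$ is within $\ep_1/2$ of $\frac12|y|^2$ on $B_1$. For small $t$ in the subsequence,
\[
\hat v(y)=\frac{v(\varrho TLy)}{t\varrho^2}
\]
is within $\ep_1$ of $\frac12|y|^2$ on $B_1^+$. Its data satisfy $\hat F(0,0)=\lambda_t/\lambda_0\to1$, $\hat\beta(0)=0$ and $D\hat\beta(0)=0$. By \eqref{T},
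\[
\Lip\hat F\le C\big(\|T\|+t\|T^{-1}\|\big)\to0,\qquad|D^2\hat\beta|\le Cb_0t\|T'^{-1}\|^2\le Cb_0\to0 .
\]
Lemma \ref{flat} now applies to $\hat v$.
\end{proof}

\section{Proof of the main theorems}\label{s4}

We first treat $p>n+1$ with Lipschitz data. The other exponents are reduced to this case.

\begin{prop}\label{perron}
Let $p>n+1$, and let $f$ be positive and Lipschitz. There is exactly one solution with datum $f$. It satisfies $B_r^+\subset K\subset B_R^+$, where $r,R>0$ depend only on $n$, $p$, $\theta$ and positive upper and lower bounds for $f$.
\end{prop}

\begin{proof}
\emph{Uniqueness.} Let $K_1,K_2$ be solutions, and let $t$ be minimal with $tK_1\supset K_2$. The closures of the free surfaces of $tK_1$ and $K_2$ meet. If $t>1$, then $\kappa fh^{p-1}=t^{p-1-n}>1$ for $tK_1$. Lemma \ref{comp} gives $tK_1=K_2$, which is absurd. So $K_1\supset K_2$, and equality follows by symmetry.

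\emph{Step 1. The Perron family.} Consider the part in $\HH$ of the ball with radius $\rho$ and centre $\rho\cos\vartheta\,e$. It has contact angle $\vartheta$, and on its free surface
\[
\kappa fh^{p-1}=\rho^{p-1-n}f\,(1-\cos\vartheta\,\nu_{n+1})^{p-1}.
\]
Let $K_-$ be such a cap with $\max\theta<\vartheta<\pi$, and with $\rho$ so small that this quantity is less than $1$. Let $K_+\supset K_-$ be one with $\vartheta=\min\theta$, and with $\rho$ so large that the quantity exceeds $1$.

Let $\mathcal P$ be the family of convex bodies between $K_-$ and $K_+$ that satisfy (C1) and
\begin{equation}\label{sub}
\kappa fh^{p-1}\ge1\qquad\text{almost everywhere on }\Sigma .
\end{equation}
Here $\kappa$ is computed at points of twice differentiability. By (M1), \eqref{sub} means $Mv\ge\F(y,v,Dv)\,dy$ in interior charts.

The family contains $K_+$. It is closed under finite intersections. Indeed, a contact point of the intersection is a contact point of one of the bodies, and the first two derivatives of $\max(v_1,v_2)$ agree almost everywhere with those of the active function. By Lemma \ref{lip} and (M1), $\mathcal P$ is also closed under Hausdorff limits. Hence the intersection $K$ of all its members, which is a decreasing limit of finite intersections, belongs to $\mathcal P$.

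We claim that $\ol\Sigma\cap K_-=\emptyset$. At a common contact point, the normal given by (C1) would be a normal of $K_-$, contrary to $\vartheta>\max\theta$. At a common interior point, corresponding to $y_0$, the graph function $v_-$ of $K_-$ touches $v$ from above. Then $v$ is differentiable at $y_0$, and its subgradients converge to $Dv_-(y_0)$ as $y\to y_0$. So for small $\ep$ and $\varrho$ we have $Mv\ge M(v_-+\ep|y-y_0|^2)$ on $B_\varrho(y_0)$. Comparison gives $v(y_0)\le v_-(y_0)-\ep\varrho^2$, a contradiction.

\emph{Step 2. Cutting.} Suppose that a quadratic polynomial $P$ touches $v$ from below at $y_0$, and that
\begin{equation}\label{cut}
D^2P>0,\qquad\det D^2P>\F\big(y_0,P(y_0),DP(y_0)\big).
\end{equation}
Suppose also that either $y_0$ is an interior point, or $y_0$ is the centre of a boundary chart and $P_n(y_0)>\beta(D'P(y_0))$. We show that this is impossible.

Take $\tilde P=P-\delta|y-y_0|^2+\ep$ with $0<\ep\ll\delta\ll1$, and replace $v$ by $\max(v,\tilde P)$ near $y_0$. As $\ep\to0$, the set where $v$ changes shrinks to $y_0$. The new body $\tilde K\subsetneq K$ is closed, connected and locally convex, hence convex. It contains $K_-$ by Step 1, and it satisfies \eqref{sub} by \eqref{cut} and continuity. Old contact points keep their normals, and new ones have a normal with $\B>0$. Thus $\tilde K\in\mathcal P$, contrary to the definition of $K$.

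\emph{Step 3. The equation and the boundary condition.} By Step 2 and \eqref{sub}, $\det D^2v=\F(y,v,Dv)$ almost everywhere in interior charts. Step 2 also gives a local upper bound $\Lambda$ for the Hessian determinant of every convex quadratic touching $v$ from below. The inf-convolutions
\[
v_\ep(y)=\inf_\xi\big\{v(\xi)+|y-\xi|^2/2\ep\big\}
\]
inherit this property on smaller domains. They are convex and $C^{1,1}$, so $Mv_\ep\le\Lambda\,dy$. In the limit $Mv\le\Lambda\,dy$. Thus $Mv$ has no singular part, and Lemma \ref{int} applies.

Finally, Lemma \ref{test}(2) and Step 2 show that $K$ has no bad normal. By Lemma \ref{test}(1), (C2) holds.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Part (1) is contained in Proposition \ref{perron}.

For (2), let $p_j\downarrow n+1$, and dilate the corresponding solutions to unit volume. Their data become $\gamma_jf$. By Lemmas \ref{lower} and \ref{stab}, a subsequence converges to a solution with exponent $n+1$ and datum $\gamma f$, where $\gamma>0$. Now let $K_1,K_2$ be solutions with data $\gamma_1f\le\gamma_2f$. The equation is invariant under dilation, so we may assume that $K_1\supset K_2$ and that $\ol\Sigma_1$ meets $\ol\Sigma_2$. Lemma \ref{comp}, applied with $\gamma_2f$, gives $K_1=K_2$. Hence also $\gamma_1=\gamma_2$.

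For (3), fix a small $\delta>0$ and write $[s]=\min\{\max\{s,\delta\},1/\delta\}$. Let $\bar h$ be the support function of an even compact convex set. Solve the problem with exponent $n+2$ and Lipschitz datum $f[\bar h]^{p-n-2}$. Dilate the solution to unit volume, and call its support function $\mathcal T\bar h$. By uniqueness, $\mathcal T\bar h$ is even. Proposition \ref{perron} bounds it by a constant $R_\delta$ independent of $\bar h$. By Lemma \ref{stab} and uniqueness, $\mathcal T$ is continuous in the uniform norm.

The even support functions bounded by $R_\delta$ form a compact convex subset of $C(\SS^n)$. Schauder's theorem gives a fixed point of $\mathcal T$. This is an even $\theta$-capillary body of unit volume with
\begin{equation}\label{trunc}
\frac1\kappa=\gamma f\chi(h)\ \text{ on }\Sigma,\qquad\chi(s)=s^{n+1}[s]^{p-n-2},
\end{equation}
for some $\gamma>0$. Note that $\chi(s)=s^{p-1}$ on $[\delta,1/\delta]$.

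It remains to remove the truncation. All constants below are independent of $\delta$. Since $1\le p<n+1$, Lemma \ref{upper} applies to $\chi$. For small $\delta$ it gives $4\delta<H\le R<1/\delta$ and $c\le\gamma\le C$. As $\theta\ge\pi/2$, the set $G$ contains almost all of the upper hemisphere. So \eqref{flux} yields
\begin{equation}\label{base}
|D|\ge\gamma\int_{\SS^n}f\chi(h)\,\nu_{n+1}\,d\sigma .
\end{equation}

Suppose that $p=1$. Evenness gives $HE\in K$, so $h\ge H\nu_{n+1}$. Thus $\chi(h)\le1$, with equality where $\nu_{n+1}\ge\delta/H$. The integral in \eqref{base} is therefore at least $\int f\nu_{n+1}\,d\sigma-C\delta$.

Suppose that $p>1$. For $\nu_{n+1}>0$ we have $h(\nu)\ge h(\nu^*)$, because $K\subset\HH$. By the hypothesis on $f$, the integral in \eqref{base} is at least
\[
\int_{\{\nu_{n+1}>0\}}f(\nu)\big(\chi(h(\nu))-\chi(h(\nu^*))\big)\nu_{n+1}\,d\sigma ,
\]
and the integrand is nonnegative. Where $|\nu-E|\le H/4R$, we have $h(\nu)\ge3H/4$ and $h(\nu^*)\le H/4$. There the difference in parentheses is at least $(3^{p-1}-1)(H/4)^{p-1}$.

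In both cases $|D|\ge c$ for small $\delta$. The base is symmetric and has bounded diameter, so it contains a fixed ball about the origin. Together with $HE\in K$, this gives $K\supset B_r^+$ with $r$ independent of $\delta$. By Lemma \ref{lip}, $h\ge c$ on $G$. For $\delta<c$, equation \eqref{trunc} becomes $1/\kappa=\gamma fh^{p-1}$. Since $p\ne n+1$, a dilation removes $\gamma$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Parts (1) and (2) follow from (C2) and Lemmas \ref{int} and \ref{angle}.

For (3), Proposition \ref{bdry} shows that $v$ is $C^{2,\alpha}$ up to the boundary near $x$. Then \eqref{loc} is uniformly elliptic there, and by part (2) the oblique condition $v_n=\beta(D'v)$ holds classically. Apply the Schauder estimates for oblique problems \cite[Chapter 6]{GT} to tangential difference quotients, and use the equation for the remaining derivatives. Induction gives $v\in C^\infty$.

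The set of points of $\Gamma$ near which $\ol\Sigma$ is smooth and positively curved is open. By Aleksandrov's theorem, $\mathcal H^{n-1}$-almost every point of $\Gamma$ has an interior ball.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
If a solution has no corner, then every $\omega\in\SS^{n-1}$ is the only unit normal of $D$ at some point. By (C1), $N\supset\SS^n\setminus\Omega$, so $G\subset\Omega$. It is therefore enough to exclude $G\subset\ol\Omega$.

Suppose that $\mu_j=f_j\mathbf 1_\Omega\,d\sigma\to\mu_0$, and that $K_j$ are solutions with data $\gamma_jf_j$ and $G_j\subset\ol\Omega$. After a dilation, which changes $\gamma_j$, we may assume $|K_j|=1$. Since $G_j$ is open, $G_j\subset\Omega$. Hence every $\nu\in\p\Omega$ is a normal of $K_j$ at a point of $\p\HH$, and
\[
dS_{K_j}=\gamma_jh_j^{p-1}d\mu_j+|D_j|\,\delta_e .
\]
For large $j$ we have $\int\<u,\nu\>_+^p\,d\mu_j\ge c$ for all unit vectors $u\in\HH$, because this holds for $\mu_0$. With $R_j=\max h_j$, it follows as in Lemma \ref{upper} that
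\[
c\gamma_jR_j^p\le n+1,\qquad c\le|\Sigma_j|\le C\gamma_jR_j^{p-1},\qquad R_j\ge c .
\]
So $R_j$ and $\gamma_j$ are bounded.

A subsequence of $K_j$ converges to a body $K$ of unit volume with $0\in K\subset\HH$. Its surface area measure is supported on $\{e\}\cup\operatorname{supp}\mu_0$. Hence $K$ is a polytope of the form
\[
K=\{x:0\le x_{n+1}\le b,\ \ \pm x_i\le a_i^\pm+|\cot\theta|\,x_{n+1}\ \text{ for }1\le i\le n\},
\]
with $a_i^\pm\ge0$ and $b>0$. Every $\nu\in\p\Omega$ is still a normal of $K$ at a point of $\p\HH$.

Take $\nu=\nu(\omega,\theta)$ with $\omega=(1,\dots,1)/\sqrt n$. The maximum of $\<x,\nu\>/\sin\theta$ over the slice of $K$ at height $z\in[0,b]$ is
\[
\frac1{\sqrt n}\sum_{i=1}^na_i^++(\sqrt n-1)\,|\cot\theta|\,z .
\]
This is strictly increasing in $z$, so it is not maximal at $z=0$. This contradiction proves the theorem.
\end{proof}

\end{document}
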